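\documentclass[12pt]{amsart}
\usepackage[margin=1in,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Liouville equation]{A short proof of the $C^0$-convergence at the Neumann boundary for Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions $u_k$ of the Liouville equation on a half disc which satisfy an exponential Neumann condition and blow up at one point of the flat boundary. When their oscillation on the half circle tends to zero, Bi-Li-Liu-Peng \cite{BLLP} proved that they differ from a single bubble by $o(1)$ in the $C^0$-norm. We give a short and self-contained proof of this theorem. We show that $e^{-u_k/2}$, divided by its maximum, converges to $|x|^2$ in $C^2$ across the blow-up point. The theorem then follows from Taylor's formula. No classification theorem, quantization theorem or neck estimate is used.
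\end{abstract}
\maketitle

\section{Introduction}

Sequences of solutions to a conformally invariant equation need not be compact, because their energy can concentrate at points. Blow-up analysis describes such a sequence by a bubble at the scale of concentration and by a singular limit at unit scale. Most of the work usually goes into the neck region between these two scales.

For the Liouville equation, this theory begins with the concentration-compactness theorem of Brezis-Merle \cite{BM}. Li-Shafrir \cite{LS} showed that the energy concentrating at a point is an integer multiple of $8\pi$. Suppose that
\[
-\Delta u_k=e^{u_k}\ \ \text{in } B_1(0),\qquad \int_{B_1(0)}e^{u_k}dx\leq C,\qquad \osc_{\partial B_1(0)}u_k\leq C,
\]
and that blow-up occurs exactly at the origin. If $x_k$ is a maximum point of $u_k$, a theorem of Li \cite{Li} gives
\[
u_k(x)=u_k(x_k)-2\log\Big(1+\frac18e^{u_k(x_k)}|x-x_k|^2\Big)+O(1)\quad\text{in } B_1(0).
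\]
By the work of Chen-Lin \cite{CLin}, Zhang \cite{Zhang} and Gluck \cite{Gluck}, the error is $o(1)$ when the boundary oscillation is $o(1)$.

Prescribing the geodesic curvature of the boundary leads to an exponential Neumann condition. For this condition, concentration and quantization were studied by Guo-Liu \cite{GL}, and the estimate with error $O(1)$ is due to Bao-Wang-Zhou \cite{BWZ}. The estimate with error $o(1)$ was obtained by Bi-Li-Liu-Peng \cite{BLLP}. The purpose of this paper is to give a simpler proof of their theorem.

We first fix the notation. A point $x=(x^1,x^2)\in\R^2$ is identified with $z=x^1+ix^2\in\CC$, and $\partial_j=\partial/\partial x^j$. We write $B_r=\{|x|<r\}$, $B_r^+=B_r\cap\{x^2>0\}$, $B=B_1$, $B^+=B_1^+$, and
\[
\partial^+B^+=\partial B\cap\{x^2>0\},\qquad \partial^0B^+=B\cap\{x^2=0\},\qquad \R^2_a=\{x^2>-a\}.
\]

The problem under consideration is
\begin{equation}\label{eq:main}
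\begin{cases}
-\Delta u=e^{u}&\text{in } B^+,\\[1mm]
\dfrac{\partial u}{\partial\vec n}=e^{u/2}&\text{on }\partial^0B^+,
\end{cases}
\end{equation}
with outer normal $\vec n=(0,-1)$. Solutions are classical: they belong to $C^2(B^+\cup\partial^0B^+)\cap C^0(\overline{B^+})$, and hence are smooth in $B^+$. The hypotheses on a sequence $u_k$ of solutions are
\begin{gather}
\int_{B^+}e^{u_k}dx+\int_{\partial^0B^+}e^{u_k/2}ds\leq C,\label{hyp:energy}\\
\max_{\overline{B^+}}u_k\to+\infty,\qquad \max_Ku_k\leq C(K)\ \text{ for every compact }K\subset\overline{B^+}\setminus\{0\},\label{hyp:blowup}\\
\osc_{\partial^+B^+}u_k\to0.\label{hyp:osc}
\end{gather}

\begin{thm}[{\cite[Theorem 1.1]{BLLP}}]\label{thm:main}
Suppose that $u_k$ solves \eqref{eq:main} and that \eqref{hyp:energy}--\eqref{hyp:osc} hold. Let $x_k$ be a maximum point of $u_k$ on $\overline{B^+}$, and put
\[
\lambda_k=e^{-u_k(x_k)/2},\qquad \Omega_k=\{y\mid x_k+\lambda_ky\in B^+\},\qquad v_k(y)=u_k(x_k+\lambda_ky)+2\log\lambda_k.
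\]
Then the following statements hold along a subsequence.
\begin{itemize}
\item[(1)] $x_k\to0$ and $u_k(x_k)\to+\infty$.

\item[(2)] $\operatorname{dist}(x_k,\partial^0B^+)/\lambda_k$ has a finite limit $a$, and $\Omega_k\to\R^2_a$.

\item[(3)] $\|v_k-v\|_{C^1(B_R\cap\Omega_k)}\to0$ for every $R>0$, where
\[
v(y)=\log\frac{8\lambda^2}{\big[\lambda^2+(y^1+s_0)^2+\big(y^2+a+\frac{\lambda}{\sqrt2}\big)^2\big]^2}
\]
with constants $\lambda>0$ and $s_0\in\R$. Moreover $v(0)=0$, $-\Delta v=e^v$ in $\R^2_a$, and $\partial v/\partial\vec n=e^{v/2}$ on $\partial\R^2_a$.

\item[(4)] On the whole half disc,
\[
\lim_{k\to\infty}\Big\|u_k(x)-u_k(x_k)-v\Big(\frac{x-x_k}{\lambda_k}\Big)\Big\|_{C^0(B^+)}=0.
\]
\end{itemize}
\end{thm}

Our proof also shows that $x_k\in\partial^0B^+$ for large $k$, and it gives the constants $a=s_0=0$ and $\lambda=4\sqrt2/3$. With these values,
\begin{equation}\label{eq:P}
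v=-2\log P,\qquad P(y)=1+\frac12\im y+\frac3{16}|y|^2.
\end{equation}

The proof in \cite{BLLP} starts from the classification theorems of Chen-Li \cite{CL} and Li-Zhu \cite{LZ}, and from the theorem that the energy tends to $4\pi$ \cite{BWZ}. It then treats the neck through an oscillation bound, two decay estimates, a pointwise expansion of the gradient, and a decay rate for the energy derived from the Pohozaev identity. A further argument covers the outer region.

We use none of these results. We work instead with
\[
W_k=e^{-u_k/2}\big/\max_{\overline{B^+}}e^{-u_k/2},
\]
which does not blow up. Indeed, $W_k$ is the squared norm of a holomorphic map $B\to\CC^2$ that is bounded independently of $k$. So a subsequence converges smoothly, even at the origin. Green's formula shows that the limit is a power $|x|^\gamma$, and Cauchy's theorem on one fixed circle gives $\gamma=2$. The Hessian of $W_k$ is therefore almost constant on $B_{1/2}$, and one application of Taylor's formula at $x_k$ covers both the bubble and the neck.

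The tools are classical. The holomorphic representation is a form of Liouville's formula \cite{Liouville}. The closest earlier method is that of Nagasaki-Suzuki \cite{NS}, who analysed interior blow-up for the Dirichlet problem through the function $u_{zz}-\frac12u_z^2$ and the associated linear differential equation. Steinmetz \cite{St} used bounded solutions of this equation to estimate spherical derivatives, and Lemma \ref{lem:compact} rests on the same idea. The reflection of $u_{zz}-\frac12u_z^2$ across a boundary of constant geodesic curvature comes from the classification results of Hang-Wang \cite{HW} and G\'alvez-Mira \cite{GM}; see \cite[Section 3]{GJM} for the half disc. Lemma \ref{lem:green} is a standard potential estimate in the spirit of \cite{BM}. Our contribution is to bound the reflected map uniformly and to deduce all of Theorem \ref{thm:main} from the resulting compactness. The method depends on the coefficients in \eqref{eq:main} being constant. Apart from textbook facts, everything we need is proved below.

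Section \ref{sec:lemmas} contains the holomorphic representation, the compactness of $W_k$, and its limit away from the origin. In Section \ref{sec:proof} we identify the exponent $\gamma$ and prove Theorem \ref{thm:main}.

\section{Some basic lemmas}\label{sec:lemmas}

This section contains three lemmas, the first of which concerns a single solution. In terms of $w=e^{-u/2}$, problem \eqref{eq:main} reads
\begin{equation}\label{eq:w}
w\Delta w-|\nabla w|^2=\frac12\ \ \text{in } B^+\cup\partial^0B^+,\qquad \partial_2w=\frac12\ \ \text{on }\partial^0B^+.
\end{equation}
With $\partial_z=\frac12(\partial_1-i\partial_2)$, the first equation becomes
\begin{equation}\label{eq:wz}
ww_{z\bar z}-w_zw_{\bar z}=\frac18.
\end{equation}

\begin{lem}\label{lem:rep}
Let $u$ solve \eqref{eq:main} and let $w=e^{-u/2}$. There are holomorphic maps $q:B\to\CC$ and $F:B\to\CC^2$ such that $F''=qF$,
\[
|F|^2=w\ \ \text{in } B^+\cup\partial^0B^+,\qquad\text{and}\qquad |F|^2\leq9\max_{\overline{B^+}}w\ \ \text{in } B.
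\]
\end{lem}

\begin{proof}
Applying $\partial_z$ to \eqref{eq:wz} gives $ww_{zz\bar z}-w_{zz}w_{\bar z}=0$. Hence $q:=w_{zz}/w$ is holomorphic in $B^+$. It is continuous up to $\partial^0B^+$, where $\im w_{zz}=-\frac12\partial_1\partial_2w=0$ by \eqref{eq:w}. By Schwarz reflection, $q$ extends holomorphically to $B$, with $\overline{q(\bar z)}=q(z)$.

Let $\phi,\psi$ be the holomorphic solutions of $\phi''=q\phi$, $\psi''=q\psi$ in $B$ with $\phi(0)=\psi'(0)=1$ and $\phi'(0)=\psi(0)=0$. By uniqueness, $\overline{\phi(\bar z)}=\phi(z)$ and $\overline{\psi(\bar z)}=\psi(z)$. Set
\[
\Phi=\begin{pmatrix}\phi&\psi\\ \phi'&\psi'\end{pmatrix},\qquad
J=\begin{pmatrix}w&w_{\bar z}\\ w_z&w_{z\bar z}\end{pmatrix},\qquad
A=\begin{pmatrix}0&1\\ q&0\end{pmatrix}.
\]
Then $\Phi'=A\Phi$ and $\det\Phi=1$. Since $w_{zz}=qw$ and $w_{zz\bar z}=qw_{\bar z}$, we also have $J_z=AJ$ in $B^+$. The conjugate transpose $(\Phi^{-1})^*$ is antiholomorphic, so $H:=\Phi^{-1}J(\Phi^{-1})^*$ satisfies $H_z=0$. As $H$ is Hermitian, $H_{\bar z}=0$ too. Thus $H$ is constant in $B^+$, and $H=J(0)$ by continuity. The upper left entry of $J=\Phi J(0)\Phi^*$ is
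\[
w=w(0)|\phi|^2+2\re\big(w_z(0)\psi\bar\phi\big)+w_{z\bar z}(0)|\psi|^2.
\]
Completing the square and using \eqref{eq:wz} at $0$, we obtain $w=|F|^2$, where
\[
F=(f,g),\qquad f=\frac{w(0)\phi+w_z(0)\psi}{\sqrt{w(0)}},\qquad g=\frac{\psi}{\sqrt{8w(0)}}.
\]

Finally, $\im w_z(0)=-\frac14$ by \eqref{eq:w}, and therefore
\[
\overline{F(\bar z)}=F(z)+\big(i\sqrt2\,g(z),\,0\big).
\]
Hence $|F(\bar z)|\leq(1+\sqrt2)|F(z)|\leq3|F(z)|$, which gives the bound in the lower half disc.
\end{proof}

From now on, $u_k$, $x_k$ and $\lambda_k$ are as in Theorem \ref{thm:main}. Hypothesis \eqref{hyp:blowup} gives $\lambda_k\to0$ and $x_k\to0$, which is conclusion (1). Let $w_k=e^{-u_k/2}$, let $q_k$ and $F_k$ be given by Lemma \ref{lem:rep}, and define
\[
M_k=\max_{\overline{B^+}}w_k,\qquad W_k=\frac{w_k}{M_k}.
\]
We extend $W_k$ to $B$ by the formula $W_k=|F_k|^2/M_k$. Note that $\lambda_k=w_k(x_k)$ is the minimum of $w_k$ on $\overline{B^+}$.

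\begin{lem}\label{lem:compact}
Along a subsequence, $W_k$ converges in $C^2_{loc}(B)$ to a real analytic function $W$. Moreover, $M_k\to\infty$ and $W(0)=0$.
\end{lem}

\begin{proof}
The holomorphic maps $F_k/\sqrt{M_k}$ are bounded by $3$ in $B$. By Montel's theorem, a subsequence converges locally uniformly, with all derivatives, to a holomorphic map. This proves the first assertion. Evaluating \eqref{eq:w} at $x_k$, we now find
\[
\frac12\leq\lambda_kM_k\,\Delta W_k(x_k)\leq C\lambda_kM_k
\]
for large $k$. Hence $M_k\to\infty$, and $W(0)=\lim W_k(x_k)=\lim\lambda_k/M_k=0$.
\end{proof}

The last lemma describes $W_k$ away from the origin, up to the half circle.

\begin{lem}\label{lem:green}
Along a further subsequence, there is a constant $\gamma\geq0$ such that $W_k\to|x|^\gamma$ uniformly on $\overline{B^+}\setminus B_\delta$ for every $\delta\in(0,1)$.
\end{lem}

\begin{proof}
In this proof we extend $u_k$ evenly to $\overline B$, and we use $W_k$ only on $\overline{B^+}$. By \eqref{eq:main}, in the sense of distributions in $B$,
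\[
-\Delta u_k=\mu_k:=e^{u_k}dx+2e^{u_k/2}ds|_{\partial^0B^+}.
\]
By \eqref{hyp:energy}, we may assume that $\mu_k(B)\to4\pi\gamma$ for some $\gamma\geq0$. Green's formula gives
\[
u_k(x)=h_k(x)+\int_BG(x,y)\,d\mu_k(y),\qquad G(x,y)=\frac1{2\pi}\log\Big|\frac{1-\bar yx}{x-y}\Big|,
\]
where $h_k$ is the harmonic function equal to $u_k$ on $\partial B$. Since $u_k$ is superharmonic, its minimum $-2\log M_k$ is attained on $\partial B$. So \eqref{hyp:osc} and the maximum principle give $h_k=-2\log M_k+o(1)$ uniformly. In other words,
\begin{equation}\label{eq:green}
-2\log W_k(x)=\int_BG(x,y)\,d\mu_k(y)+o(1)\quad\text{uniformly on }\overline{B^+}.
\end{equation}

We have $0\leq G(x,y)\leq\frac1{2\pi}\log\frac2{|x-y|}$, so the integrals of $G(x,\cdot)$ over $B$ and over $\partial^0B^+$ are bounded independently of $x\in\overline B$. Hence, for $0<\varepsilon<1$,
\begin{equation}\label{eq:tail}
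\int_{B\setminus B_\varepsilon}G(x,y)\,d\mu_k(y)\leq C\sup_{B^+\setminus B_\varepsilon}\big(e^{u_k}+e^{u_k/2}\big).
\end{equation}
Let $|x|\geq\delta$, and first take $\varepsilon=\delta/2$. The right side of \eqref{eq:tail} is bounded by \eqref{hyp:blowup}, and the integral over $B_{\delta/2}$ is at most $\frac1{2\pi}\mu_k(B)\log\frac4\delta$. By \eqref{eq:green}, $W_k\geq c(\delta)>0$ on $\overline{B^+}\setminus B_\delta$. Since $M_k\to\infty$, it follows that
\[
e^{u_k/2}=\frac1{M_kW_k}\to0\quad\text{uniformly on }\overline{B^+}\setminus B_\delta,\ \text{ for every }\delta\in(0,1).
\]

Consequently, for each fixed $\varepsilon$, the right side of \eqref{eq:tail} tends to $0$ and $\mu_k(B_\varepsilon)\to4\pi\gamma$. Also, $G(x,y)\to-\frac1{2\pi}\log|x|$ as $y\to0$, uniformly for $\delta\leq|x|\leq1$. We split the integral in \eqref{eq:green} at $|y|=\varepsilon$, and let $k\to\infty$ and then $\varepsilon\to0$. This gives $\log W_k\to\gamma\log|x|$ uniformly on $\overline{B^+}\setminus B_\delta$.
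\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We work along the subsequence chosen in Section \ref{sec:lemmas}. We first determine $\gamma$, and then expand $w_k$ at its minimum point.

\begin{prop}\label{prop:limit}
We have $\gamma=2$. Thus $W_k\to|x|^2$ in $C^2(\overline{B_{1/2}})$ and uniformly on $\overline{B^+}$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:green}, $W=|z|^\gamma$ in $B^+$. Both sides are real analytic in the connected set $B\setminus\{0\}$, so they agree there. Since $W$ is continuous and $W(0)=0$, we have $\gamma\neq0$. The equation $F_k''=q_kF_k$ gives $(W_k)_{zz}=q_kW_k$ in $B$. Therefore
\[
q_k\to\frac{W_{zz}}{W}=\frac{\gamma(\gamma-2)}{4z^2}\quad\text{uniformly on }\partial B_{1/2}.
\]
By Cauchy's theorem, $\oint_{\partial B_{1/2}}zq_k(z)\,dz=0$. In the limit we get $\gamma(\gamma-2)=0$, so $\gamma=2$.
\end{proof}

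\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Conclusion (1) was noted before Lemma \ref{lem:compact}. For large $k$ we have $x_k\in B_{1/2}$, and Proposition \ref{prop:limit} gives $\partial_2\partial_2w_k>0$ in $B^+_{1/2}$. By the boundary condition in \eqref{eq:w}, $\partial_2w_k\geq\frac12$ in $B^+_{1/2}$. So the minimum point $x_k$ cannot be an interior point. It follows that
\begin{equation}\label{eq:grad}
x_k\in\partial^0B^+,\qquad \nabla w_k(x_k)=\Big(0,\frac12\Big).
\end{equation}
In particular $B^+_{1/(2\lambda_k)}\subset\Omega_k\subset\R^2_0$, which proves (2) with $a=0$. At $x_k$, equation \eqref{eq:w} now reads $\lambda_kM_k\Delta W_k(x_k)=\frac34$. Since $\Delta W_k(x_k)\to4$, we obtain
\begin{equation}\label{eq:product}
\lambda_kM_k\to\frac3{16}.
\end{equation}

Let $P$ and $v=-2\log P$ be given by \eqref{eq:P}. Then $P(0)=1$, $P\Delta P-|\nabla P|^2=\frac12$, and $\partial_2P=\frac12$ on $\partial\R^2_0$. Thus $v(0)=0$, and $v$ solves the boundary value problem in (3). Put
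\[
P_k(y)=e^{-v_k(y)/2}=\frac{w_k(x_k+\lambda_ky)}{\lambda_k}.
\]
With $x=x_k+\lambda_ky$, we have
\[
u_k(x)-u_k(x_k)-v\Big(\frac{x-x_k}{\lambda_k}\Big)=v_k(y)-v(y)=-2\log\frac{P_k(y)}{P(y)}.
\]
So (4) amounts to the uniform convergence $P_k/P\to1$ on $\Omega_k$.

Consider first the convex set $D_k=\{y\mid x_k+\lambda_ky\in\overline{B^+_{1/2}}\}$, which contains $0$. By \eqref{eq:grad}, $P_k-P$ and its gradient vanish at $0$. The Hessians are
\[
\nabla^2P_k(y)=\lambda_kM_k\,\nabla^2W_k(x_k+\lambda_ky),\qquad \nabla^2P=\frac38I.
\]
Hence $\varepsilon_k:=\sup_{D_k}|\nabla^2(P_k-P)|\to0$, by Proposition \ref{prop:limit} and \eqref{eq:product}. Taylor's formula gives
\[
|P_k(y)-P(y)|\leq\varepsilon_k|y|^2,\qquad |\nabla P_k(y)-\nabla P(y)|\leq\varepsilon_k|y|,\qquad y\in D_k.
\]
Since $P(y)\geq1+\frac3{16}|y|^2$ for $\im y\geq0$, the first inequality shows that $P_k/P\to1$ uniformly on $D_k$. The two inequalities together prove (3), because $B_R\cap\Omega_k\subset D_k$ for large $k$.

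For the remaining points, $x=x_k+\lambda_ky$ lies in $B^+\setminus B_{1/2}$. By Proposition \ref{prop:limit} and \eqref{eq:product}, both
\[
\lambda_k^2P_k(y)=\lambda_kM_kW_k(x)\qquad\text{and}\qquad \lambda_k^2P(y)=\lambda_k^2+\frac{\lambda_k}2\im x+\frac3{16}|x-x_k|^2
\]
converge uniformly to $\frac3{16}|x|^2$, which is at least $\frac3{64}$. So $P_k/P\to1$ uniformly there as well. This proves (4).
\end{proof}

\begin{rem}
The limits found above do not depend on the subsequence, so the conclusions of Theorem \ref{thm:main} hold for the whole sequence. The proof also recovers the energy identity from which \cite{BLLP} starts:
\[
\int_{B^+}e^{u_k}dx+\int_{\partial^0B^+}e^{u_k/2}ds=\frac12\mu_k(B)\to2\pi\gamma=4\pi.
\]
\end{rem}

\end{document}
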